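\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\lift}[1]{\ensuremath{(\mathrm L_{#1})}}

\title{Descent of finite generation by valuations of rank two,
and orbit spaces of non-flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a scheme of finite type over an arbitrary Noetherian scheme $S$,
and $\varphi:X\to Y$ an $S$-morphism. We prove that $Y\red$ is of finite type
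as soon as valuation rings of rank at most two lift along $\varphi$. This
covers all universally open and all universally closed surjections, and $Y$ is
not assumed to be Noetherian. The bound two is optimal.

As an application, we give a necessary and sufficient condition for a universal
strict orbit space to be of finite type, and prove the coherence of invariants.
The group scheme has to be flat only near the associated points, which is no
restriction for torsion-free sheaves on a reduced scheme. Examples show that
Fogarty's finiteness statement for orbit spaces fails without additional
hypotheses.
\end{abstract}

\section{Introduction}

Let $G$ be an $S$-group scheme acting on an $S$-scheme $X$. An invariant
$S$-morphism $\varphi:X\to Y$ is an \emph{orbit space} if it is surjective and
submersive and $G\times_SX\to X\times_YX$ is surjective. It is \emph{strict} if
$\cO_Y\to\varphi_*\cO_X$ is injective, and \emph{universal} if $\varphi$ is
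universally submersive. Building on work of Fogarty \cite{Fogarty} and Onoda
\cite{Onoda}, Hashimoto obtained the following
\cite[Theorems~2.3 and~1.2]{H1}.

\begin{thm}[Hashimoto]\label{hashimoto.thm}
Let $S$ be a Noetherian scheme and $\varphi:X\to Y$ an $S$-morphism, where $X$
is of finite type over $S$.
\begin{enumerate}
\item[\rm(1)] Suppose that $S$ is universally catenary and Nagata, $Y$ is
reduced, and $\varphi$ is surjective and universally open. Then $Y$ is of finite
type.
\item[\rm(2)] Suppose that $\varphi$ is a universal strict orbit space for a
flat group scheme $G$ of finite type. Then $Y$ is of finite type, and
$(\varphi_*\cF)^G$ is coherent for every coherent $G$-linearized
$\cO_X$-module $\cF$.
\end{enumerate}
\end{thm}

Our purpose is to find the exact condition on $\varphi$ behind (1), and to use
it to extend (2) to non-flat group schemes.

Let $V$ be a valuation ring. We say that a morphism $\Spec V\to Y$
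\emph{lifts} to $X$ if there are an injective local homomorphism $V\to V'$ of
valuation rings and a $Y$-morphism $\Spec V'\to X$. We say that $\varphi$
satisfies \lift{n} if every such morphism with $V$ of rank at most $n$ lifts,
and \lift{\infty} if there is no restriction on the rank. Thus \lift{0} is
surjectivity. For quasi-compact morphisms, \lift{1} is the condition defining
arc-covers \cite{BM}, and \lift{\infty} characterizes universally subtrusive
morphisms, or $v$-covers \cite{Rydh}.

\begin{thm}\label{main.thm}
Let $S$ be a Noetherian scheme and $\varphi:X\to Y$ an $S$-morphism, where $X$
is of finite type over $S$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $\varphi$ satisfies \lift{2}.
\item[\rm(2)] $\varphi$ satisfies \lift{\infty}.
\item[\rm(3)] $\varphi$ is universally submersive, and $Y\red$ is of finite type
over $S$.
\end{enumerate}
In particular, $Y\red$ is of finite type if $\varphi$ is surjective and either
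universally open or universally closed.
\end{thm}

\begin{thm}\label{quotient.thm}
Let $S$ be a Noetherian scheme, $G$ an $S$-group scheme of finite type, $X$ a
$G$-scheme of finite type over $S$, and $\varphi:X\to Y$ a universal strict
orbit space. Let $U\subset X$ be the largest open subset such that
$G\times_SU\to U$ is flat, and assume that $\Ass\cO_X\subset U$.
\begin{enumerate}
\item[\rm(1)] $Y$ is of finite type over $S$ if and only if $\varphi$ satisfies
\lift{2}. This is the case if $G\to S$ is universally open or universally
closed.
\item[\rm(2)] If $Y$ is of finite type, then $(\varphi_*\cF)^G$ is coherent for
every coherent $G$-linearized $\cO_X$-module $\cF$ with $\Ass\cF\subset U$.
\end{enumerate}
\end{thm}

If $G$ is flat, then $U=X$, and we recover Theorem~\ref{hashimoto.thm}(2). If
$X$ is reduced, then $U$ is dense by generic flatness. So in that case the
theorem applies to every $G$ and every torsion-free $\cF$.

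Fogarty's statement, which we quote from \cite[Theorem~1.1]{H1}, asserts the
conclusion of Theorem~\ref{hashimoto.thm}(2) for all strict orbit spaces,
provided that $S$ is excellent and $G$ is of finite type with connected
geometric fibers. With the definitions above, this is false. In
Example~\ref{arc.ex}, the affine plane has a universally submersive geometric
quotient, by a non-flat group scheme with connected fibers, which is not
Noetherian. The same example shows that \lift{2} cannot be replaced by \lift{1}
in either theorem. For orbit spaces that are not universal, the statement fails
even for the trivial group (Example~\ref{nagata.ex}).

The strongest earlier descent theorem known to us is due to Alper and de Jong
\cite[Theorem~12.5]{AdJ}; see also \cite{Alper}. It says that $Y$ is of finite
type if $\varphi$ is universally submersive and $Y$ is \emph{already known to be
Noetherian}. It extends Hashimoto's theorem on pure subalgebras \cite{H2}.
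Theorem~\ref{main.thm} implies both their result and
Theorem~\ref{hashimoto.thm}(1). In Section~4 we also treat non-reduced $Y$ when
$\varphi$ is generically flat or proper, extending
\cite[Corollary~2.6 and Theorem~4.2]{H1}.

The use of Raynaud--Gruson flattening in this problem comes from \cite{H2} and
\cite{AdJ}. There it is applied over the Noetherian scheme $Y$. We apply it over
a finitely generated approximation of $Y$, and use valuations of rank two to
compare the two schemes. Passing to rank one subquotients of a valuation ring is
a standard device, see \cite{BM}. The d\'evissage of equivariant sheaves in
Section~3 is a variant of the one in \cite[Lemma~3.1]{H1}, which follows
Fogarty's idea.

\section{Main theorem --- reduced schemes}

We use the Artin--Tate lemma freely: if $R$ is Noetherian and an $R$-algebra $B$
has a module-finite extension ring which is finitely generated over $R$, then
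$B$ is finitely generated.

The next lemma is known. See \cite[Remark~2.5, Theorem~2.8 and
Corollary~2.9]{Rydh}, where the valuative criteria are credited to Picavet. Note
that \lift{n} is stable under base change, and depends only on the base change
of $\varphi$ to $Y\red$.

\begin{lmm}\label{known.lem}
Let $\varphi:X\to Y$ be a quasi-compact morphism of schemes.
\begin{enumerate}
\item[\rm(1)] If $\varphi$ is surjective and either universally open or
universally closed, then it satisfies \lift{\infty}.
\item[\rm(2)] If $Y\red$ is Noetherian, then \lift{1}, \lift{\infty} and
universal submersiveness are equivalent for $\varphi$.
\end{enumerate}
\end{lmm}

We need the flattening theorem in the following form.

\begin{lmm}\label{flatten.lem}
Let $A$ be a Noetherian domain, $0\ne f\in A$, and $X\to Z=\Spec A$ a morphism
of finite type which is flat over $D(f)$. Then there exist a proper morphism
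$Z'\to Z$ from an integral scheme, which is an isomorphism over $D(f)$, and a
closed subscheme $X'\subset X\times_ZZ'$, which is flat over $Z'$ and equals
$X\times_ZZ'$ over $D(f)$.

The image $\Omega$ of $X'\to Z'$ is open. Let $V$ be a valuation ring and
$v:\Spec V\to Z'$ a morphism with $f\neq0$ in $V$. If the composite
$\Spec V\to Z$ lifts to $X$, then $v$ maps the closed point into $\Omega$.
\end{lmm}

\begin{proof}
The first paragraph is \cite[Premi\`ere partie, (5.2.2)]{RG}: $Z'$ is a blow-up
with center disjoint from $D(f)$, and $X'$ is the strict transform. The morphism
$X'\to Z'$ is flat and of finite presentation, hence open. A lifting gives a
morphism $\Spec V'\to X\times_ZZ'$. The image of the generic point lies over
$D(f)$, hence in the closed subset $X'$. So the image of the closed point lies
in $X'$ too.
\end{proof}

The following lemma explains why rank two is enough.

\begin{lmm}\label{ranktwo.lem}
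Let $V$ be a valuation ring, $f\in V$ a nonzero non-unit, and $O\subset V$ a
Noetherian local subring. Then there exist a valuation ring $V_2$ of rank at
most two and a ring homomorphism
\[
\lambda:O+\sqrt{fV}\longrightarrow V_2
\]
such that $\lambda(f)\ne0$ and $\lambda|_O$ is local.
\end{lmm}

\begin{proof}
The ideal $\fp=\sqrt{fV}$ is the smallest prime containing $f$, and
$\fq=\bigcap_nf^nV$ is the largest prime not containing $f$. So
$V_1=V_\fp/\fq V_\fp$ is a valuation ring of rank one in which $f\ne0$. Let $k$
be its residue field, and $\bar O$ the image of $O$ in $k$.

There is a valuation ring $V_0$ of $k$, of rank at most one, which dominates
$\bar O$. Indeed, if $\bar O$ is a field, take $V_0=k$. Otherwise the Noetherian
local domain $\bar O$ is dominated by a discrete valuation ring of its fraction
field \cite[II, (7.1.7)]{EGA}. Extend this valuation to $k$, first by the Gauss
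extension along a transcendence basis and then along an algebraic extension.
Neither step changes the rank.

Let $V_2\subset V_1$ be the inverse image of $V_0$. It is a valuation ring of
rank at most two, and contains the maximal ideal of $V_1$. Hence $V\to V_1$ maps
both $O$ and $\fp$ into $V_2$. The map $O\to V_2$ is local because $V_0$
dominates $\bar O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Since $X$ is Noetherian, $\varphi$ is quasi-compact. By Lemma~\ref{known.lem},
everything follows once we show that \lift{2} implies that $Y\red$ is of finite
type.

\emph{Step 1. Reductions.} As $\varphi$ is surjective, the underlying space of
$Y$ is Noetherian. We may assume that $S=\Spec R$ and $Y=\Spec B$, with $B\neq0$
reduced. Replacing $X$ by the disjoint union of the members of a finite affine
open covering preserves \lift{2}, so let $X=\Spec C$. By Noetherian induction,
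we may assume that $B/J$ is finitely generated for every nonzero radical ideal
$J$. If $B$ is not a domain, we conclude by applying the Artin--Tate lemma to
$B\subset\prod B/P$, where $P$ runs through the finitely many minimal primes. So
let $B$ be a domain, with fraction field $K$.

Let $\bar C$ be the image of $C$ in the residue field of a maximal ideal of
$C\otimes_BK\neq0$. This field is finite over $K$, so $\bar C_f$ is a finite
extension of $B_f$ for some $0\ne f\in B$. Hence $B_f$ is finitely generated
over $R$. By generic flatness, we may also assume that $C_f$ is flat over $B_f$.
The ring $B/\sqrt{fB}$ is finitely generated by the induction hypothesis. So
there is a finitely generated $R$-subalgebra $A\subset B$ containing $f$ such
that
\begin{equation}\label{approx.eq}
A_f=B_f,\qquad B=A+\sqrt{fB}.
\end{equation}
Apply Lemma~\ref{flatten.lem} to $X\to Z=\Spec A$ to obtain $Z'$, $X'$ and
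$\Omega$. The function field of $Z'$ is $K$. Since $\varphi$ is surjective and
$A_f=B_f$, the set $\Omega$ contains all points of $Z'$ over $D(f)$.

\emph{Step 2. We have $B\subset\cO_{Z',z}$ for every $z\in\Omega$.} Let
$x\in X'$ lie over $z$, and write $b\in B$ as $a/f^n$ with $a\in A$. Then
$a\in f^nC$. By faithful flatness,
\[
a\in f^n\cO_{X',x}\cap\cO_{Z',z}=f^n\cO_{Z',z},
\]
and so $b\in\cO_{Z',z}$.

\emph{Step 3. Every valuation ring $V$ of $K$ containing $B$ has its center in
$\Omega$.} The center $z\in Z'$ exists because $Z'\to Z$ is proper. If $f$ is a
unit of $V$, then $z$ lies over $D(f)$, and we are done. Otherwise, apply
Lemma~\ref{ranktwo.lem} with $O=\cO_{Z',z}$. By \eqref{approx.eq}, we have
$B\subset O+\sqrt{fV}$. So $\lambda$ defines two morphisms
\[
\Spec V_2\to Y,\qquad \Spec V_2\to Z'
\]
which induce the same morphism to $Z$. The first lifts to $X$ by \lift{2}, and
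the second maps the closed point to $z$. As $\lambda(f)\neq0$,
Lemma~\ref{flatten.lem} gives $z\in\Omega$.

\emph{Step 4. Conclusion.} Cover $Z'$ by finitely many nonempty affine open sets
$\Spec D_i$, and let $J_i\subset D_i$ be an ideal defining the complement of
$\Omega$. Then $J_i$ generates the unit ideal of the ring $D_i[B]\subset K$.
For otherwise some valuation ring of $K$ would contain $D_i[B]$ and have $J_i$
in its maximal ideal, contrary to Step~3. Hence there is a finitely generated
$A$-subalgebra $A_1\subset B$ such that $J_iD_i[A_1]=D_i[A_1]$ for all $i$.

The schemes $\Spec D_i[A_1]$ glue to an integral closed subscheme $W$ of
$Z'\times_Z\Spec A_1$, with function field $K$. By the choice of $A_1$, the
image of $W\to Z'$ lies in $\Omega$. So Step~2 gives $B\subset H^0(W,\cO_W)$.
Since $W$ is proper over the Noetherian ring $A_1$, the latter is a finite
$A_1$-module. Therefore $B$ is finite over $A_1$, and finitely generated over
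$R$.
\end{proof}

\section{Orbit spaces}

When $G$ is not flat, the kernel of an equivariant map need not be
$G$-linearized, so the d\'evissage of \cite{H1} is not available on $X$. We
first prove a criterion, with no group action in it, which reduces finiteness to
a question on each fiber.

For an ideal $I$ of a ring $A$, and an $A$-module or a sheaf of $A$-modules $E$,
let $E[I]$ be the part of $E$ annihilated by $I$. Let $X$ be a Noetherian scheme
over a Noetherian ring $A$, $\cF$ a coherent $\cO_X$-module, and
$M\subset H^0(X,\cF)$ an $A$-submodule. If $\fp\in\Spec A$ and $k$ is an
extension field of $\kappa(\fp)$, then $k$ is flat over $A/\fp$, so
\[
M[\fp]\otimes_Ak\subset H^0(X_k,\cF[\fp]\otimes_Ak),
\qquad\text{where } X_k=X\otimes_Ak.
\]

\begin{prp}\label{finite.prp}
In this situation, assume that $X\to\Spec A$ is of finite type and satisfies
\lift{\infty}. Assume also that for every $\fp\in\Spec A$:
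\begin{enumerate}
\item[\rm(a)] $M[\fp]\otimes_A\kappa(\fp)$ is finite dimensional over
$\kappa(\fp)$;
\item[\rm(b)] for every extension field $k$ of $\kappa(\fp)$, each nonzero
element of $M[\fp]\otimes_Ak$ has a nonzero germ at every point of $X_k$.
\end{enumerate}
Then $M$ is a finite $A$-module.
\end{prp}

\begin{proof}
We show that $M[I]$ is finite for every proper ideal $I$, assuming this for all
strictly larger ideals. If $ab\in I$ with $a,b\notin I$, we use the exact
sequence
\[
0\to M[I+aA]\to M[I]\xrightarrow{\ a\ }M[I+bA].
\]
So let $I=\fp$ be prime. Replace $A$, $X$, $\cF$, $M$ by $A/\fp$,
$X\otimes_AA/\fp$, $\cF[\fp]$, $M[\fp]$. Now $A$ is a domain, with fraction
field $K$, and (a) and (b) hold for the zero ideal. The $A$-torsion subsheaf of
$\cF$ is the directed union of the coherent subsheaves $\cF[aA]$, $a\ne0$, so it
equals one of them. Hence the torsion submodule of $M$ is finite by the
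induction hypothesis. It remains to prove that the image $\bar M$ of $M$ in
$L=M\otimes_AK$ is finite.

By generic flatness we can apply Lemma~\ref{flatten.lem}. Every point of $Z'$ is
the center of a valuation ring of $K$, so \lift{\infty} shows that $X'\to Z'$ is
faithfully flat. Let $\mathcal L$ be the quasi-coherent $\cO_{Z'}$-submodule of
the constant sheaf $L$ generated by $\bar M$. Since
$\bar M\subset H^0(Z',\mathcal L)$ and $Z'$ is proper over $A$, it suffices to
prove that $\mathcal L$ is coherent. So let $\Spec D\subset Z'$ be a nonempty
affine open set. We show that $N=D\bar M\subset L$ is a finite $D$-module.

Let $\Spec D_1$ be the disjoint union of the members of a finite affine open
covering of $X'\times_{Z'}\Spec D$. Then $D_1$ is Noetherian and faithfully flat
over $D$. The morphism $\Spec D_1\to X$ defines a section $\sigma$ of
$X\otimes_AD_1\to\Spec D_1$. Choose an open subscheme $X_1\subset X\otimes_AD_1$
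in which $\sigma$ is a closed immersion, with ideal $\mathcal J$, and let $\cF_1$
be the pull-back of $\cF$ to $X_1$. Restriction of sections gives maps
\[
M\otimes_AD_1\longrightarrow P_n:=H^0(X_1,\cF_1/\mathcal J^n\cF_1).
\]
Each $P_n$ is a finite $D_1$-module, because the sheaves
$\mathcal J^i\cF_1/\mathcal J^{i+1}\cF_1$ are coherent on $\Spec D_1$. Put
$\Lambda=D_1\otimes_AK$. Tensoring with $K$, we obtain
\[
\rho_n:L\otimes_K\Lambda\longrightarrow P_n\otimes_AK.
\]

We claim that $\rho_n$ is injective for large $n$. Let $\fq\in\Ass\Lambda$ and
$k=\kappa(\fq)$, and let $\Sigma\cong k^r$ be the socle of $\Lambda_\fq$.
Suppose that $e\in L\otimes_K\Sigma$ is killed by $(\rho_n)_\fq$ for all $n$. By
Krull's intersection theorem, the section $e$ of $\cF\otimes_A\Lambda_\fq$ has
zero germ at $\sigma(\fq)$. As $\Sigma\subset\Lambda_\fq$ is an inclusion of
$K$-vector spaces, $\cF\otimes_A\Sigma\cong(\cF\otimes_Ak)^r$ is a subsheaf of
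$\cF\otimes_A\Lambda_\fq$. So $e$ is an $r$-tuple of elements of $L\otimes_Kk$,
each with zero germ at $\sigma(\fq)\in X_k$. By (b), $e=0$.

By (a), $L\otimes_K\Sigma$ is finite dimensional over $k$. Hence $(\rho_n)_\fq$
is injective on $L\otimes_K\Sigma$ for large $n$. Choose $n$ which works for all
of the finitely many $\fq\in\Ass\Lambda$. If the kernel of $\rho_n$ were
nonzero, it would have an associated prime $\fq\in\Ass\Lambda$, and its
localization at $\fq$ would contain a nonzero element of the socle
$L\otimes_K\Sigma$. This proves the claim.

By flatness, the image of $M\otimes_AD_1$ in
$L\otimes_K\Lambda=L\otimes_DD_1$ is $N\otimes_DD_1$. The map $\rho_n$ embeds it
into the image of $P_n$ in $P_n\otimes_AK$. So $N\otimes_DD_1$ is finite over
$D_1$, and $N$ is finite over $D$ by faithful flatness.
\end{proof}

\begin{prp}\label{invariants.prp}
Let $S=\Spec R$ be Noetherian, $G$ an $S$-group scheme of finite type, and $X$ a
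$G$-scheme of finite type over $S$. Let $\varphi:X\to Y=\Spec B$ be an orbit
space satisfying \lift{2}. Let $\cF$ be a coherent $G$-linearized
$\cO_X$-module, and assume that $G\times_SU\to U$ is flat for some open subset
$U\supset\Ass\cF$. Then $M=H^0(X,\cF)^G$ is a finite module over a finitely
generated $R$-subalgebra of $B$.
\end{prp}

\begin{proof}
By Theorem~\ref{main.thm}, there is a finitely generated subalgebra $A\subset B$
with $A\red=B\red$, and $X\to Z=\Spec A$ satisfies \lift{\infty}. Let
$p,a:G\times_SX\to X$ be the projection and the action. Since $Y\to Z$ is a
universal homeomorphism, $(p,a):G\times_SX\to X\times_ZX$ is surjective. Since
$U\supset\Ass\cF$, the restriction map $H^0(X,\cF)\to H^0(U,\cF)$ is injective.
Fix $\fp\in\Spec A$, and put $K=\kappa(\fp)$. We check the two conditions of
Proposition~\ref{finite.prp}.

(a) Restriction embeds $M[\fp]\otimes_AK$ in $H^0(U_K,\cF[\fp]\otimes_AK)$, so
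we may assume that $U_K\ne\emptyset$. Put $H=p^{-1}(U)\cap a^{-1}(U)$. The
involution $(g,x)\mapsto(g^{-1},gx)$ of $H$ interchanges $p$ and $a$, so both
maps $H\to U$ are flat.

Let $\mathcal C$ be the category of coherent sheaves $\cE$ on $U_K$ equipped
with an isomorphism $a^*\cE\cong p^*\cE$ on $H_K$. By flatness, $\mathcal C$ is
abelian, and its kernels and cokernels are those of the underlying sheaves.
Again by flatness, $a^*$ and $p^*$ commute with taking the part annihilated by
$\fp$ over $H$. So the restriction of $\cF[\fp]\otimes_AK$ to $U_K$ is an object
of $\mathcal C$, and the elements of $M[\fp]\otimes_AK$ are morphisms to it from
$\cO=\cO_{U_K}$. It thus suffices to show that $\Hom_{\mathcal C}(\cO,\cE)$ is
finite dimensional for all $\cE\in\mathcal C$.

Any two points of $U_K$ are of the form $p(h)$, $a(h)$ with $h\in H_K$. Hence
every nonzero object of $\mathcal C$ has support $U_K$. The length of the stalk
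at a fixed generic point of $U_K$ is therefore additive, and positive on nonzero
objects. So all objects have finite length, and by left exactness we may assume
that $\cE$ is simple. If there is a nonzero morphism $\cO\to\cE$, then
$\cE\cong\cO/\mathcal I$ for an ideal $\mathcal I$. In that case
$\Hom_{\mathcal C}(\cO,\cE)=\End_{\mathcal C}(\cE)$ is a $K$-subalgebra of
$H^0(U_K,\cO/\mathcal I)$, and it is a field by Schur's lemma. It embeds in the
residue field of a closed point of $V(\mathcal I)$, and so is finite over $K$.

(b) Given $k\supset K$, choose a Noetherian local flat $A_\fp$-algebra $A'$ with
$A'/\fp A'=k$ \cite[$0_{\mathrm{III}}$, (10.3.1)]{EGA}. Denote base change to
$A'$ by a prime. A nonzero element $m$ of
$M[\fp]\otimes_Ak=M[\fp]\otimes_AA'$ is a nonzero invariant section of $\cF'$,
lying in the subsheaf $\cF'[\fp]=\cF[\fp]\otimes_Ak$. By flat base change,
$H^0(X',\cF')\to H^0(U',\cF')$ is injective. So $m_x\ne0$ for some $x\in U'$,
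and $x\in X_k$ because $\fp m=0$.

Let $x_1$ be any point of $X_k$, and choose $h\in G\times_SX'$ with $p(h)=x$ and
$a(h)=x_1$. As $p$ is flat at $h$, the germ $(p^*m)_h$ is nonzero. The
linearization identifies it with $(a^*m)_h$. Hence $m_{x_1}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient.thm}]
If $Y$ is of finite type, then \lift{2} holds by Lemma~\ref{known.lem}(2).
Conversely, assume \lift{2}. Since $Y$ is quasi-compact, we may assume that
$S=\Spec R$ and $Y=\Spec B$. By strictness, $B\subset H^0(X,\cO_X)^G$. So
Proposition~\ref{invariants.prp}, applied to $\cO_X$, shows that $B$ is finite
over a finitely generated subalgebra. Thus $Y$ is of finite type. The same
proposition shows that the quasi-coherent sheaf $(\varphi_*\cF)^G$ is coherent
whenever $\Ass\cF\subset U$.

Finally, suppose that $G\to S$ is universally open (resp.\ universally closed).
Then so is the action $a$, which is isomorphic to the projection $p$. After any
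base change on $Y$, we have $\varphi^{-1}(\varphi(T))=a(p^{-1}(T))$ for all
subsets $T$ of $X$. Since $\varphi$ is universally submersive, it is universally
open (resp.\ universally closed), and Lemma~\ref{known.lem}(1) applies.
\end{proof}

\section{Generically flat morphisms and proper morphisms}

We return to morphisms without a group action, and allow $Y$ to be non-reduced.
Case (1) below is the theorem of Alper and de Jong.

\begin{thm}\label{nonreduced.thm}
Let $S$ be a Noetherian scheme, $X$ an $S$-scheme of finite type, and
$\varphi:X\to Y$ an $S$-morphism satisfying \lift{2}. Then $Y$ is of finite type
over $S$ in each of the following cases.
\begin{enumerate}
\item[\rm(1)] $Y$ is Noetherian.
\item[\rm(2)] $\varphi$ is flat over a schematically dense open subscheme $Y^0$
of $Y$.
\item[\rm(3)] $\varphi$ is proper and $\cO_Y\to\varphi_*\cO_X$ is injective.
\end{enumerate}
In case {\rm(3)}, the condition \lift{2} is automatic.
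\end{thm}

\begin{proof}
A proper dominant morphism is surjective, so the last assertion follows from
Lemma~\ref{known.lem}(1). We may assume that $S=\Spec R$ and $Y=\Spec B$. By
Theorem~\ref{main.thm}, there is a finitely generated subalgebra $A\subset B$
with $A\red=B\red$, and $X\to\Spec A$ satisfies \lift{\infty}. We show that $B$
is finite over $A$.

(1) The powers of the nilradical give a finite filtration of $B$ whose quotients
are finite $B\red$-modules.

(2) Let $j:U=\varphi^{-1}(Y^0)\to X$ be the inclusion, and $\cF$ the image of
$\cO_X\to j_*\cO_U$. The maps $B\to H^0(Y^0,\cO_Y)\to H^0(U,\cO_X)$ are
injective. So $M=B$ is a submodule of $H^0(X,\cF)$, and we check the conditions
of Proposition~\ref{finite.prp}. Identify the spaces $\Spec A$ and $Y$. For a
point $\fp$, put $K=\kappa(\fp)$ and $L=B[\fp]\otimes_AK=B_\fp[\fp]$. If
$\fp\notin Y^0$, then $U_K=\emptyset$, and so $L=0$.

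Let $\fp\in Y^0$. The local ring $B_\fp$ is Noetherian, since a local ring of
$X$ is faithfully flat over it. As in (1), it is finite over $A_\fp$, and (a)
follows. For $k\supset K$, put $B_k=B\otimes_Ak$. Since $\varphi$ is flat over
$Y^0$,
\[
\cF[\fp]\otimes_Ak=(L\otimes_Kk)\otimes_{B_k}\cO_{X_k}.
\]
The ring $B_k$ has only one prime ideal, so every local ring of $X_k$ is
faithfully flat over it. This gives (b).

(3) As $A\to B$ is integral and $X$ is of finite type over $A$, the morphism
$X\to\Spec A$ is proper. Hence $B\subset H^0(X,\cO_X)$ is finite over $A$.
\end{proof}

\section{Examples}

In this section $k$ is any field. The rings below are familiar sources of
counterexamples. What we need is that they occur as orbit spaces.

\begin{exm}\label{arc.ex}
Let $R=k[s]$, and let $G=\Spec R[u]/(su)$ be the kernel of multiplication by $s$
on $\mathbb G_{a,R}$. Its fiber is $\mathbb G_a$ over $s=0$, and is trivial
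elsewhere. Let $G$ act on $X=\Spec C$, where $C=k[s,t]$, by $t\mapsto t+u$. Put
$I=sC$. The elements of $I$ are invariant, and an invariant polynomial is
constant modulo $s$. So the ring of invariants is
\[
B=k+I=k[s,st,st^2,\ldots].
\]
It is not Noetherian, since $I/I^2$ is infinite dimensional over $B/I=k$.

The morphism $\varphi:X\to Y=\Spec B$ is an isomorphism over $D(s)$. The
complement of $D(s)$ is the point $V(I)$, whose fiber is $\Spec k[t]$. So
$\varphi$ is surjective, and its geometric fibers are the orbits.

We show that $\varphi$ is universally submersive. Let $B'$ be a $B$-algebra and
$C'=C\otimes_BB'$. Let $T\subset\Spec B'$ have closed inverse image
$V(J)\subset\Spec C'$. Given $y\notin T$, we look for a neighborhood of $y$
disjoint from $T$. This is clear if $y\in D(s)$, so let $y\in V(IB')$. The set
$T\cap V(IB')$ is closed, because $\varphi$ has a section over $V(I)$. Shrinking
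$\Spec B'$ around $y$, we may assume that this set is empty. Then $J+IC'=C'$.
Since $I$ is an ideal of $C$, the map $IB'\to IC'$ is surjective. So there is
$e\in IB'$ such that $1-e$ maps into $J$, and $D(1-e)$ is the required
neighborhood.

Thus $\varphi$ is a universal strict orbit space with
$\cO_Y=(\varphi_*\cO_X)^G$, and $Y$ is integral but not Noetherian. Moreover,
$\varphi$ satisfies \lift{1}. Indeed, let $B\to V$ be a homomorphism to a
valuation ring of rank at most one, with valuation $v$. If $s$ maps to zero,
then so does $I$, and we lift by $t\mapsto0$. Otherwise $t=st/s$ has an image in
the fraction field of $V$, and $v(s)+nv(t)\ge0$ for all $n\geq0$ forces
$v(t)\ge0$. On the other hand, the monomial valuation with $v(s)=(1,0)$ and
$v(t)=(0,-1)$, with values in the lexicographically ordered group $\mathbb Z^2$,
is non-negative on $B$ and does not lift.
\end{exm}

\begin{exm}
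Take the same group and the same action over $R=k[s]/(s^2)$. The ring of
invariants of $R[t]$ is $B=k+sk[t]$, which is not Noetherian; compare
\cite[Section~2]{Kollar}. Here $S\red=Y\red=\Spec k$, so $G\to S$ and $\varphi$
are universally open, and $\varphi$ is a universal strict orbit space. Hence
$Y\red$ cannot be replaced by $Y$ in Theorem~\ref{main.thm}, and the hypothesis
$\Ass\cO_X\subset U$ cannot be omitted from Theorem~\ref{quotient.thm}.
\end{exm}

\begin{exm}\label{nagata.ex}
This is an adaptation of \cite[Appendix, Example~2]{Nagata}. Embed
$C=k[s,s^{-1},t]$ in $k((s))$ by sending $t$ to a power series which is
transcendental over $k(s)$. Put $B'=C\cap k[[s]]$. Then $B'_s=C$ and
$B'/sB'=k$, so $\Spec B'$ is the union of $X=\Spec C$ and one more point $q$.
The domain $B'$ has transcendence degree two and a principal maximal ideal, so
it is not finitely generated. Let $p\in X$ be the point $(s,t)=(1,0)$, and put
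\[
B=\{b\in B'\mid b(p)=b(q)\}.
\]
Since $B'=B\oplus ks$, the algebra $B$ is not finitely generated either.

The finite morphism $\Spec B'\to Y=\Spec B$ identifies $p$ with $q$, and is an
isomorphism elsewhere. So $\varphi:X\to Y$ is bijective, with trivial residue
field extensions. Any nonzero element of $C$, multiplied by a suitable power of
$s$, is an element of $B'$ not vanishing at $q$. Hence every proper closed
subset of $X$ is closed in $\Spec B'$, and $\varphi$ is a homeomorphism.

Thus $Y$ is a strict orbit space for the trivial group, and is not of finite
type. In particular, ``universally open'' and ``universally closed'' cannot be
weakened to ``open'' and ``closed'' in Theorem~\ref{main.thm}.
\end{exm}

\begin{exm}
Let $R$ be a reduced ring with an ideal $I$ which is not finitely generated, and
put $B=\{(a,b)\in R\times R\mid a-b\in I\}$. Then $B$ is reduced, and $R\times R$
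is finite over $B$. But $B\cong R\oplus I$ is integral and not finite over $R$,
so it is not finitely generated. Therefore Theorem~\ref{main.thm} holds over a
base ring $R$ if and only if $R\red$ is Noetherian.
\end{exm}

\begin{thebibliography}{99}

\bibitem{Alper} J.~Alper, Adequate moduli spaces and geometrically reductive
group schemes, \emph{Algebr. Geom.} {\bf 1} (2014), 489--531.

\bibitem{AdJ} J.~Alper and A.~J.~de Jong, Invariant rings through categories,
arXiv:1011.2184.

\bibitem{BM} B.~Bhatt and A.~Mathew, The arc-topology, \emph{Duke Math. J.}
{\bf 170} (2021), 1899--1988.

\bibitem{Fogarty} J.~Fogarty, Geometric quotients are algebraic schemes,
\emph{Adv. Math.} {\bf 48} (1983), 166--171.

\bibitem{EGA} A.~Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique II,
III, \emph{Publ. Math. IH\'ES} {\bf 8}, {\bf 11} (1961).

\bibitem{H1} M.~Hashimoto, ``Geometric quotients are algebraic schemes'' based
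on Fogarty's idea, \emph{J. Math. Kyoto Univ.} {\bf 43} (2003), 807--814.

\bibitem{H2} M.~Hashimoto, A pure subalgebra of a finitely generated algebra is
finitely generated, \emph{Proc. Amer. Math. Soc.} {\bf 133} (2005), 2233--2235.

\bibitem{Kollar} J.~Koll\'ar, Quotients by finite equivalence relations, with an
appendix by C.~Raicu, in \emph{Current Developments in Algebraic Geometry}, MSRI
Publ. {\bf 59}; arXiv:0812.3608.

\bibitem{Nagata} M.~Nagata, \emph{Local Rings}, Interscience, 1962.

\bibitem{Onoda} N.~Onoda, Subrings of finitely generated rings over a
pseudo-geometric ring, \emph{Japan. J. Math.} {\bf 10} (1984), 29--53.

\bibitem{RG} M.~Raynaud and L.~Gruson, Crit\`eres de platitude et de
projectivit\'e, \emph{Invent. Math.} {\bf 13} (1971), 1--89.

\bibitem{Rydh} D.~Rydh, Submersions and effective descent of \'etale morphisms,
\emph{Bull. Soc. Math. France} {\bf 138} (2010), 181--230.

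\end{thebibliography}

\end{document}
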